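# A short proof of well-posedness and stability for semilinear parabolic rough PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Friz, Nilssen and Stannat on the equation $du=(Lu+F(u))\,dt+\Gamma_i u\,d\mathbf W^i$. We obtain existence, uniqueness, the energy estimate, and rough path continuity in the energy norm. A telescoping identity shows that weak solutions correspond exactly, through the characteristic flow, to solutions of a classical parabolic equation. One energy inequality for that equation then gives all four assertions. We also show that one Hölder bound in the original definition of solution can fail at $t=0$, and we give its correct form.

## 1. Results and previous work

### Setting

Fix $T>0$ and $\alpha\in(\frac13,\frac12]$. Let $\|\cdot\|_k$ be the norm of $H^k=H^k(\mathbb R^d)$, let $(\cdot,\cdot)$ be the $L^2$ pairing, and put
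$$\mathcal X=C([0,T];L^2)\cap L^2(0,T;H^1).$$
Repeated indices are summed. Let $\mathscr C_g^\alpha$ be the space of geometric $\alpha$-Hölder rough paths $\mathbf W=(W,\mathbb W)$ over $\mathbb R^m$. We write $W_{st}=W_t-W_s$, and $\mathbb W^{ij}_{st}$ stands for $\int_s^tW^i_{sr}\,dW^j_r$. Geometric rough paths satisfy $\mathbb W^{ij}_{st}+\mathbb W^{ji}_{st}=W^i_{st}W^j_{st}$.

We study
$$du=(Lu+F(u))\,dt+\Gamma_iu\,d\mathbf W^i,\qquad u_0=g\in L^2,\tag{1}$$
under the following assumptions.

* **(A1)** $Lu=\operatorname{div}(a\nabla u)+b\cdot\nabla u+cu$, where $a,b,c\in L^\infty(\mathbb R^d)$ and $a\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$.
* **(A2)** $\Gamma_iu=\beta_i\cdot\nabla u+\gamma_iu$, where $\beta_i\in C_b^6$ and $\gamma_i\in C_b^5$.
* **(A3)** $F:H^1\to L^2$ is Lipschitz.

Friz, Nilssen and Stannat [FNS] assume (A3) and take a uniformly elliptic $L=\frac12\sigma\sigma^{\top}\!:\!D^2+b\cdot\nabla+c$, with $\sigma,\beta,\gamma\in C_b^6$ and $b,c\in C_b^4$. These hypotheses imply (A1) and (A2).

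Set
$$E_{st}=I+W^i_{st}\Gamma_i+\mathbb W^{ij}_{st}\Gamma_j\Gamma_i .$$
Call a family $(R_{st})_{s\le t}$ *negligible* if $\sum_{[s,t]\in\pi}\|R_{st}\|_{-3}\to0$ as the mesh of the partition $\pi$ of $[0,T]$ tends to zero.

**Definition.** A *solution* of (1) is a function $u\in\mathcal X$ with $u_0=g$ such that
$$u_t-E_{st}u_s-\int_s^t(Lu_r+F(u_r))\,dr\quad\text{is negligible.}$$

Summing over partitions, we see that a solution satisfies
$$u_t=g+\int_0^t(Lu_r+F(u_r))\,dr+\int_0^t\Gamma_iu_r\,d\mathbf W^i_r\quad\text{in }H^{-3}.\tag{2}$$
The last integral is the usual limit of compensated Riemann sums.

**Theorem 1.** *Assume (A1)–(A3).*

1. *For every $g\in L^2$ and $\mathbf W\in\mathscr C^\alpha_g$, equation (1) has exactly one solution $u$.*
2. *We have $\|u\|_{\mathcal X}\le C(\|g\|_0+\|F(0)\|_0)$, and $g\mapsto u$ is $C$-Lipschitz from $L^2$ to $\mathcal X$. The constant $C$ is uniform over bounded sets of rough paths.*
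3. *The map $(g,\mathbf W)\mapsto u$ is continuous from $L^2\times\mathscr C_g^\alpha$ to $\mathcal X$ with its norm topology.*

### Relation to the statement in [FNS]

Part 1 is the main theorem, Theorem 23, of [FNS]. (Numbering refers to the September 2018 arXiv version.) Parts 2 and 3 are proved there for $F=0$, in Theorem 14 and, up to time reversal, in Theorems 19 and 20.

One point in their formulation needs care. Besides (2), their Definition 22 requires
$$\|\Gamma_j\Gamma_i(u_t-u_s)\|_{-3}\lesssim|t-s|^\alpha,\qquad
\|\Gamma_j(u_t-u_s-W^i_{st}\Gamma_iu_s)\|_{-3}\lesssim|t-s|^{2\alpha}.\tag{H}$$
Under (H), the rough integral over $[s,t]$ equals $(E_{st}-I)u_s+O(|t-s|^{3\alpha})$ in $H^{-3}$ by its construction, and $3\alpha>1$. Thus their solutions are exactly the solutions in our sense that also satisfy (H). Our uniqueness statement therefore contains theirs. For existence, the situation is as follows.

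**Proposition 2.** *Under the hypotheses of [FNS], let $u$ be the solution from Theorem 1.*

* *(a) We have $\|u_t-u_s\|_{-1}\lesssim|t-s|^\alpha$ and*
$$\Big\|u_t-u_s-W^i_{st}\Gamma_iu_s-\int_s^tF(u_r)\,dr\Big\|_{-2}\lesssim|t-s|^{2\alpha}.$$
*Hence (H) always holds once $\int_s^tF(u_r)\,dr$ is subtracted from the increment in its second bound.*
* *(b) Condition (H) itself holds on $[\varepsilon,T]$ for every $\varepsilon>0$. It holds on $[0,T]$ if $g\in H^1$ or $F=0$.*
* *(c) There are admissible data for which (H) fails on $[0,T]$, for every $\alpha\in(\frac13,\frac12]$.*

By (c), the existence assertion of [FNS] is false if (H) is demanded literally up to $t=0$. Parts (a) and (b) are two ways to make the necessary correction. Whenever a solution in the literal sense exists, Theorem 1 produces it. Remark 28 of [FNS] already notes a difficulty with this drift term.

### Previous proofs

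The proof in [FNS] builds the linear theory from a Feynman–Kac formula. It uses a joint rough lift of $\mathbf W$ and a Brownian motion, Gaussian tail bounds, Sobolev-valued controlled paths, a rough product formula, and an auxiliary backward rough PDE that supplies an energy weight. The semilinear case then needs a mild formulation and a compactness argument. Along the way, [FNS] also treats degenerate linear equations in $L^p$. We neither use nor reprove those results.

The other established route uses the unbounded rough drivers of [BG, DGHT]. Hocquet and Hofmanová [HH] and Hocquet and Nilssen [HN] solve linear equations in this way, the latter with forcing in $L^2(0,T;H^{-1})$. This route allows measurable $a$, and it needs only $\beta\in W^{3,\infty}$ and $\gamma\in W^{2,\infty}$, which is less than we or [FNS] assume. It relies on remainder estimates by sewing and smoothing, doubling of variables, commutator bounds, a rough Gronwall lemma, and compactness. See the survey [HHN] and the recent extension [NV].

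Removing the noise by a flow is a classical idea [K]. It was applied to rough parabolic equations in [CF, FO], where solutions are defined as limits of smooth approximations. That does not by itself give uniqueness among weak solutions. For first-order equations, such uniqueness is proved by duality in [BDFT]. A comparison of local expansions, related to our Lemma 4 but using the parabolic propagator, appears in [GHN, §6.3]. Weighted energies are used in [HNS, FNS].

### What is new

The contribution is the proof, together with Proposition 2. The key step is Lemma 4, which identifies *every* weak solution with a flow-transformed classical one by a single telescoping identity. Its only input is Lemma 3, which follows from the chain rule and Taylor's formula for a finite-dimensional flow.

Beyond the two textbook facts in Section 2, the proof uses no probability, sewing, rough product formula, doubling of variables, rough Gronwall lemma, approximation of $\mathbf W$, or compact embedding. Compared with [FNS], it also allows bounded measurable coefficients in $L$ and gives stability for the semilinear equation.

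## 2. Two textbook facts

Constants $C$ may depend on $d,m,T,\alpha$, the bounds in (A1)–(A3), and an upper bound for the rough path norm of $\mathbf W$.

**Fact A (flows; [FV, Chapter 10 and §11.2]).** *Let $V_1,\dots,V_m\in C_b^5(\mathbb R^n;\mathbb R^n)$. The equation $dY=V_i(Y)\,d\mathbf W^i$ has unique solutions. They form a flow of $C^3$ diffeomorphisms $Y_{st}$, with $Y_{rt}\circ Y_{sr}=Y_{st}$. The derivatives of orders $1,2,3$ of $Y_{st}$ and $Y_{st}^{-1}$ are bounded by $C$, and*
$$\big|Y_{st}(y)-y-V_i(y)W^i_{st}-(DV_j\,V_i)(y)\mathbb W^{ij}_{st}\big|\le C|t-s|^{3\alpha}.\tag{3}$$
*Here $C$ depends on $V$ only through its $C^5_b$ norm. For each $y$, the value $Y_{0t}(y)$ and its first two derivatives in $y$ are continuous in $(t,\mathbf W)$.*

**Fact B (J.-L. Lions; [LM, Chapter 3]).** *Let $A_t:H^1\to H^{-1}$ be a weakly measurable family of linear operators. Suppose that, for some $K,\kappa>0$,*
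$$\|A_tw\|_{-1}\le K\|w\|_1,\qquad (A_tw,w)\le-\kappa\|w\|_1^2+K\|w\|_0^2 .\tag{4}$$
*Then for $g\in L^2$ and $h\in L^2(0,T;H^{-1})$ there is a unique $w\in\mathcal X$ with $w'=A_tw+h$ and $w_0=g$. Moreover, $\|w_t\|_0^2$ is absolutely continuous, with derivative $2(w'_t,w_t)$.*

## 3. Removing the noise

Apply Fact A on $\mathbb R^d\times\mathbb R$ to
$$V_i(x,z)=\big(-\beta_i(x),\ \gamma_i(x)-\operatorname{div}\beta_i(x)\big).$$
These fields are chosen so that, acting as derivations,
$$V_i\big(e^z\phi(x)\big)=e^z\,\Gamma_i^*\phi(x).\tag{5}$$
They do not depend on $z$, so $Y_{st}(x,z)=(X_{st}(x),\,z+Z_{st}(x))$. By Fact A, the derivatives of orders $1,2,3$ of $X_{st}$, $X_{st}^{-1}$ and $Z_{st}$ are bounded by $C$, and
$$|X_{st}(x)-x|+|Z_{st}(x)|\le C|t-s|^\alpha.\tag{6}$$

Define
$$P_{st}\phi=e^{Z_{st}}\,(\phi\circ X_{st}),\qquad S_{st}=P_{st}^*.$$
We drop the index $s$ when $s=0$, and put $J_t=|\det DX_t|$. The functions $J_t$ and $1/J_t$ are bounded in $C_b^2$. A change of variables gives
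$$S_t\phi=(e^{Z_t}\phi/J_t)\circ X_t^{-1},\qquad S_t^{-1}\phi=e^{-Z_t}J_t\,(\phi\circ X_t).\tag{7}$$
Finally, write $E^{(0)}_{st}=I$, $E^{(1)}_{st}=I+W^i_{st}\Gamma_i$ and $E^{(2)}_{st}=E_{st}$.

**Lemma 3.** *We have $S_{st}=S_tS_s^{-1}$, and the operators $S_t^{\pm1}$ have norm at most $C$ on $H^k$ for $k=-3,\dots,1$. For $k=-1,0,1$, the maps $(t,\mathbf W,\phi)\mapsto S_t^{\pm1}\phi$ are continuous from $[0,T]\times\mathscr C^\alpha_g\times H^k$ to $H^k$. Moreover,*
$$\|(S_{st}-E^{(k)}_{st})\phi\|_{-k-1}\le C|t-s|^{(k+1)\alpha}\|\phi\|_0\qquad(k=0,1,2),\tag{8}$$
$$\|(S_{st}-I)\phi\|_{-3}\le C|t-s|^{\alpha/2}\|\phi\|_{-1}.\tag{9}$$

*Proof.* **Bounds.** The flow property gives $P_t=P_sP_{st}$, hence $S_t=S_{st}S_s$. By the chain rule, $P_{st}^{\pm1}$ are bounded on $H^0,\dots,H^3$. By duality, $S_{st}^{\pm1}$ are bounded on $H^{-3},\dots,H^0$. The bounds on $H^1$ follow from (7).

**Continuity.** For $\phi\in C_c^\infty$, the map $(t,\mathbf W)\mapsto S_t^{-1}\phi$ is continuous into $H^1$ by (7), Fact A and dominated convergence. Here (6) keeps the supports in a fixed compact set. Density and the uniform bounds give the stated continuity of $S^{-1}$. The continuity of $S$ follows from the identity $\tilde S-S=\tilde S(S^{-1}-\tilde S^{-1})S$.

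**Expansion.** By duality, (8) follows if we prove
$$\|P_{st}\phi-(E^{(k)}_{st})^*\phi\|_0\le C|t-s|^{(k+1)\alpha}\|\phi\|_{k+1},\qquad\phi\in C_c^\infty.\tag{10}$$
Put $\Phi(x,z)=e^z\phi(x)$ and $y=(x,0)$, so that $P_{st}\phi(x)=\Phi(Y_{st}(y))$. Expand $\Phi$ at $y$ to order $k$ and insert (3). For $k=2$, the terms of order at most $|t-s|^{2\alpha}$ are
$$\Phi+D\Phi\,\big[V_iW^i_{st}+DV_jV_i\,\mathbb W^{ij}_{st}\big]+\tfrac12D^2\Phi[V_i,V_j]\,W^i_{st}W^j_{st}
=\Phi+W^i_{st}V_i\Phi+\mathbb W^{ij}_{st}V_iV_j\Phi ,$$
where the equality uses that $\mathbf W$ is geometric. By (5), this expression at $y$ equals $E_{st}^*\phi(x)$. For $k=0,1$ we get its corresponding truncations.

Write $\zeta=X_{st}-\mathrm{id}$ and $M=\sum_{l\le k+1}|D^l\phi|$. The integral form of Taylor's remainder and (6) give
$$\big|P_{st}\phi-(E^{(k)}_{st})^*\phi\big|(x)\le C|t-s|^{(k+1)\alpha}\Big(M(x)+\int_0^1M(x+\theta\zeta(x))\,d\theta\Big).$$
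By Landau's inequality,
$$\|D\zeta\|_\infty^2\le C\|\zeta\|_\infty\|D^2\zeta\|_\infty\le C|t-s|^\alpha.$$
So there is $\delta\ge1/C$ such that $\|D\zeta\|_\infty\le\frac12$ whenever $t-s\le\delta$. In that case each map $x\mapsto x+\theta\zeta(x)$ is injective, with Jacobian at least $2^{-d}$. Taking $L^2$ norms gives (10). For $t-s>\delta$, (10) follows by bounding its two terms separately.

Finally, apply $\|\psi\|_1^2\le C\|\psi\|_0\|\psi\|_2$ to $\psi=P_{st}\phi-\phi$, and use (10) with $k=0$. This gives $\|P_{st}\phi-\phi\|_1\le C|t-s|^{\alpha/2}\|\phi\|_2$, and (9) follows by duality. ∎

**Lemma 4.** *Let $u:[0,T]\to L^2$ be bounded and let $f\in L^1(0,T;H^{-1})$. Then $R_{st}=u_t-E_{st}u_s-\int_s^tf_r\,dr$ is negligible if and only if*
$$S_t^{-1}u_t=u_0+\int_0^tS_r^{-1}f_r\,dr\qquad\text{for all }t\in[0,T].$$

*Proof.* Put $Q_t=S_t^{-1}u_t-\int_0^tS_r^{-1}f_r\,dr$. Since $S_tS_r^{-1}=S_{rt}$,
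$$S_t(Q_t-Q_s)=R_{st}-(S_{st}-E_{st})u_s-\int_s^t(S_{rt}-I)f_r\,dr .$$
By (8) and (9), the last two terms are bounded in $H^{-3}$ by
$$C|t-s|^{3\alpha}\sup_r\|u_r\|_0+C|t-s|^{\alpha/2}\int_s^t\|f_r\|_{-1}\,dr,$$
so they are negligible. The operators $S_t^{\pm1}$ are uniformly bounded on $H^{-3}$. Hence $R$ is negligible if and only if the increments $Q_t-Q_s$ are. By telescoping, this happens if and only if $Q$ is constant. ∎

## 4. Proof of Theorem 1

By Lemma 3, the substitution $u_t=S_tv_t$ is an isomorphism of $\mathcal X$, and both it and its inverse have norm at most $C$. Apply Lemma 4 with $f=Lu+F(u)$. It shows that $u\in\mathcal X$ solves (1) if and only if
$$v'=A_tv+G_t(v),\quad v_0=g,\qquad\text{where}\quad A_t=S_t^{-1}LS_t,\quad G_t(v)=S_t^{-1}F(S_tv).\tag{11}$$
By Lemma 3 again, there is $K\le C$ such that $A_t:H^1\to H^{-1}$ has norm at most $K$ and $G_t:H^1\to L^2$ is $K$-Lipschitz. Also, $A_tv\in H^{-1}$ and $G_t(v)\in L^2$ depend continuously on $t$, $\mathbf W$ and $v\in H^1$.

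**Coercivity.** Let $w\in H^1$ and $\psi=S_tw$. By (7),
$$P_t^{-1}w=(e^{-Z_t}w)\circ X_t^{-1}=\rho\,\psi,\qquad\text{where }\rho=(e^{-2Z_t}J_t)\circ X_t^{-1}.$$
We have $C^{-1}\le\rho\le C$ and $|\nabla\rho|\le C$. Therefore
$$(A_tw,w)=(L\psi,\rho\psi)\le-\int\rho\,a\nabla\psi\cdot\nabla\psi\,dx+C\|\psi\|_1\|\psi\|_0\le-C^{-1}\|\psi\|_1^2+C\|\psi\|_0^2 .$$
The norms $\|\psi\|_k$ and $\|w\|_k$ are comparable for $k=0,1$. So (4) holds with some $\kappa\ge1/C$, after enlarging $K$.

**The energy inequality.** Suppose $w\in\mathcal X$ satisfies $w'=A_tw+p+q$. Assume that $q\in L^2(0,T;H^{-1})$ and that $\|p_t\|_0\le K\|z_t\|_1$ for some $z\in L^2(0,T;H^1)$. By Fact B,
$$\tfrac{d}{dt}\|w\|_0^2\le-2\kappa\|w\|_1^2+2K\|w\|_0^2+2K\|z\|_1\|w\|_0+2\|q\|_{-1}\|w\|_1 .$$
Put $\mu=2K+2K^2/\kappa$. Young's inequality and integration give
$$e^{-\mu t}\|w_t\|_0^2+\kappa\int_0^te^{-\mu r}\|w_r\|_1^2\,dr\le\|w_0\|_0^2+\int_0^te^{-\mu r}\Big(\frac\kappa2\|z_r\|_1^2+\frac1\kappa\|q_r\|_{-1}^2\Big)dr.\tag{12}$$
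In the case $z=w$, this implies
$$\|w\|_{\mathcal X}\le C\big(\|w_0\|_0+\|q\|_{L^2(0,T;H^{-1})}\big).\tag{13}$$

**Part 1.** For $z\in L^2(0,T;H^1)$, let $\Lambda z\in\mathcal X$ be the solution of $v'=A_tv+G_t(z)$, $v_0=g$, given by Fact B. Apply (12) with
$$w=\Lambda z^1-\Lambda z^2,\qquad z=z^1-z^2,\qquad q=0.$$
It shows that $\Lambda$ is a contraction of $L^2((0,T),e^{-\mu t}dt;H^1)$, with constant $2^{-1/2}$. Its fixed points are exactly the solutions of (11) in $\mathcal X$. Hence (11), and therefore (1), has exactly one solution.

**Part 2.** For the bound on $u$, apply (13) with $w=v$, $p=G(v)-G(0)$ and $q=G(0)$. For the Lipschitz bound, apply it to the difference of two solutions of (11), with $q=0$.

**Part 3.** Let $(g^n,\mathbf W^n)\to(g,\mathbf W)$, and mark the corresponding objects by $n$. All constants are uniform in $n$. The difference $w=v^n-v$ satisfies
$$w'=A^n_tw+\big(G^n_t(v^n)-G^n_t(v)\big)+q^n,\qquad q^n_t=(A^n_t-A_t)v_t+G^n_t(v_t)-G_t(v_t).$$
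For almost every $t$ we have $v_t\in H^1$, and then $q^n_t\to0$ in $H^{-1}$. Also $\|q_t^n\|_{-1}\le C(\|v_t\|_1+\|F(0)\|_0)$. Dominated convergence and (13) give $v^n\to v$ in $\mathcal X$.

Now write
$$u^n-u=S^n(v^n-v)+(S^n-S)v.$$
The first term tends to zero in $\mathcal X$. The second tends to zero in $L^2(0,T;H^1)$ by dominated convergence. It also tends to zero in $C([0,T];L^2)$, because $(t,\mathbf W)\mapsto S_tv_t$ is continuous into $L^2$ for this fixed $v$, and $[0,T]$ is compact. ∎

## 5. Proof of Proposition 2

This section is needed only for the comparison with (H). Implicit constants may depend on $u$.

**(a)** Put $f=Lu+F(u)\in L^2(0,T;H^{-1})$. Lemma 4 gives
$$u_t=S_{st}u_s+\int_s^tS_{rt}f_r\,dr.$$
By (8) and Cauchy–Schwarz, $\|u_t-u_s\|_{-1}\lesssim|t-s|^\alpha+|t-s|^{1/2}\lesssim|t-s|^\alpha$.

The expression in the second estimate of (a) equals
$$(S_{st}-E^{(1)}_{st})u_s+\int_s^tS_{rt}Lu_r\,dr+\int_s^t(S_{rt}-I)F(u_r)\,dr .$$
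Under the hypotheses of [FNS], $L$ is bounded from $L^2$ to $H^{-2}$. Also $F(u)\in L^2(0,T;L^2)$. By Lemma 3, the three terms have $H^{-2}$ norms of order $|t-s|^{2\alpha}$, $|t-s|$ and $|t-s|^{\alpha+1/2}$. Each exponent is at least $2\alpha$.

The assertion about (H) follows because $\Gamma_j\Gamma_i:H^{-1}\to H^{-3}$ and $\Gamma_j:H^{-2}\to H^{-3}$ are bounded.

**(b)** By (a), condition (H) holds on any interval on which $F(u)$ is bounded in $L^2$. This covers $F=0$. We have $v_\tau\in H^1$ for almost every $\tau$, and for $\tau=0$ if $g\in H^1$. So it suffices to prove
$$v_\tau\in H^1\quad\Longrightarrow\quad\sup_{\tau\le t\le T}\|v_t\|_1<\infty .$$

By (7) and the chain rule, $A_t$ is the sum of $\operatorname{div}(\tilde a_t\nabla\,\cdot)$ and a first-order operator with bounded coefficients. Here
$$\tilde a_t=(DX_t)^{-1}(a\circ X_t)(DX_t)^{-\top}$$
is bounded, elliptic and Lipschitz in $x$, uniformly in $t$. Hence $v'=\operatorname{div}(\tilde a\nabla v)+h$ with $h\in L^2(0,T;L^2)$.

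For $\ell\in\mathbb R^d\setminus\{0\}$, let $\partial^\ell v=(v(\cdot+\ell)-v)/|\ell|$. Then $w=\partial^\ell v$ satisfies
$$w'=\operatorname{div}(\tilde a\nabla w)+q,\qquad q=\operatorname{div}\big((\partial^\ell\tilde a)\,\nabla v(\cdot+\ell)\big)+\partial^\ell h .$$
The term $q$ is bounded in $L^2(0,T;H^{-1})$ uniformly in $\ell$. The operator $\operatorname{div}(\tilde a\nabla\,\cdot)$ satisfies (4), so (13) applies to it on $[\tau,T]$. This bounds $\sup_{t\ge\tau}\|\partial^\ell v_t\|_0$ uniformly in $\ell$, which proves the implication.

**(c)** Take $d=m=1$, $L=\partial_x^2$, $\Gamma_1=I$ and $\mathbf W=0$. We use the unitary Fourier transform. Choose a real Schwartz function $\chi$ with $\|\chi\|_0=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Set
$$F(u)=\|\partial_xu\|_0\,\chi,\qquad \hat g(\xi)=|\xi|^{-5/6}\,\mathbf 1_{|\xi|>1}.$$
Then $g\in L^2$, and all hypotheses of [FNS] hold.

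The solution satisfies $u'=\partial_x^2u+F(u)$, so $\hat u_t(\xi)=e^{-t\xi^2}\hat g(\xi)$ for $|\xi|>1$. For $0<t\le\min(1,T)$, it follows that
$$\|\partial_xu_t\|_0^2\ge\int_{|\xi|>1}|\xi|^{1/3}e^{-2t\xi^2}\,d\xi\ge c_0^2\,t^{-2/3}$$
with $c_0>0$. Therefore
$$(u_t-u_0,\chi)=\int_0^t\big[(u_r,\chi'')+\|\partial_xu_r\|_0\big]\,dr\ge\tfrac32c_0\,t^{2/3}-O(t).$$
Condition (H) would give $|(u_t-u_0,\chi)|\lesssim t^{2\alpha}$. This is impossible as $t\downarrow0$, since $2\alpha>\frac23$. ∎

## References

* **[BDFT]** C. Bellingeri, A. Djurdjevac, P. K. Friz, N. Tapia, *Transport and continuity equations with (very) rough noise*, arXiv:2002.10432.
* **[BG]** I. Bailleul, M. Gubinelli, *Unbounded rough drivers*, arXiv:1501.02074.
* **[CF]** M. Caruana, P. Friz, *Partial differential equations driven by rough paths*, J. Differential Equations 247 (2009); arXiv:0803.2178.
* **[DGHT]** A. Deya, M. Gubinelli, M. Hofmanová, S. Tindel, *A priori estimates for rough PDEs with application to rough conservation laws*, J. Funct. Anal. 276 (2019).
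* **[FNS]** P. K. Friz, T. Nilssen, W. Stannat, *Existence, uniqueness and stability of semi-linear rough partial differential equations*, arXiv:1809.00841.
* **[FO]** P. Friz, H. Oberhauser, *Rough path stability of (semi-)linear SPDEs*, Probab. Theory Related Fields 158 (2014), 401–434.
* **[FV]** P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
* **[GHN]** A. Gerasimovičs, A. Hocquet, T. Nilssen, *Non-autonomous rough semilinear PDEs and the multiplicative Sewing Lemma*, arXiv:1907.13398.
* **[HH]** A. Hocquet, M. Hofmanová, *An energy method for rough partial differential equations*, arXiv:1707.07470.
* **[HHN]** A. Hocquet, M. Hofmanová, T. Nilssen, *Unbounded rough drivers, rough PDEs and applications*, arXiv:2501.01186.
* **[HN]** A. Hocquet, T. Nilssen, *An Itô formula for rough partial differential equations and some applications*, arXiv:1806.10427.
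* **[HNS]** A. Hocquet, T. Nilssen, W. Stannat, *Generalized Burgers equation with rough transport noise*, arXiv:1804.01335.
* **[K]** H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
* **[LM]** J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
* **[NV]** T. Nilssen, J. P. Vean, *Higher order unbounded rough drivers*, arXiv:2609.05353.
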